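\documentclass[oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Ho}{\Homeo_+[0,1]}
\newcommand{\Hk}{\Homeo^1(K)}

\begin{document}

\title[]{Parallel orbits and the Knaster continuum homeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iyer's theorem that the degree-one homeomorphisms of the universal Knaster continuum, which form an open subgroup of its homeomorphism group, have a comeager conjugacy class. After unfolding the continuum onto the real line, we obtain the conjugating maps from a single supremum formula. The proof uses neither the conjugacy classification of interval homeomorphisms nor the existence of a generic one.
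\end{abstract}

\maketitle

\section{Introduction}

A Polish group has the \emph{strong topological Rokhlin property} when one of its conjugacy classes is comeager, so that up to conjugacy it has a single typical element (see \cite{gw}). For closed subgroups of $S_\infty$ the property is governed by amalgamation conditions \cite{truss}, \cite{kr}. Examples among homeomorphism groups of connected spaces are scarcer. The basic one is the following.

\begin{thm}[Hjorth \cite{hjorth}]\label{thm_hjorth}
The group $\Ho$ of increasing homeomorphisms of the interval has a comeager conjugacy class.
\end{thm}

Other examples include certain plane continua, found by Artigue and Cousillas \cite{ac}, and the Cantor and Lelek fans, treated by Malicki \cite{malicki} along with a combinatorial proof of Theorem \ref{thm_hjorth}. Our subject is the universal Knaster continuum $K$, an indecomposable continuum whose homeomorphisms have a \emph{degree} in the sense of D\k{e}bski \cite{debski}. Definitions are recalled in Section \ref{sec_knaster}. We give a new proof of the following result.

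\begin{thm}[Iyer \cite{iyer}]\label{thm_intro}
The group $\Homeo(K)$ has an open subgroup with a comeager conjugacy class, namely the subgroup $\Hk$ of homeomorphisms of degree one.
\end{thm}

Like Iyer, we verify a criterion of Rosendal on a dense subgroup $H$ that is an increasing union of copies of $\Ho$. Iyer takes a generic element of $\Ho$ and carries it up this chain. This requires a criterion for direct limits of actions, the description of the generic element, and a case-by-case surgery on conjugating maps, with estimates uniform along the chain.

We do not single out any element. We let $H$ act on $\R$ and call $f,g\in H$ \emph{$\epsilon$-parallel} if each point of $\epsilon\Z$ has $\epsilon$-close forward orbits under $f$ and $g$. Near any element of $H$ there is a ball in which all pairs are $\epsilon$-parallel. For such a pair, the formula
\[
\sup_{k\in\Z}\, g^k\bigl(f^{-k}(x)-\epsilon\bigr)
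\]
defines a monotone semiconjugacy from $f$ to $g$ within $\epsilon$ of the identity. It becomes a conjugacy after arbitrarily small changes to $f$ and $g$, and this is all that Rosendal's criterion asks for.

Several of the tools are borrowed. Semiconjugacies given by suprema go back to Ghys \cite{ghys}, and the common blow-up of two semiconjugate maps is a standard construction \cite[Appendix A]{kkm}. Trapping regions are a familiar device in generic dynamics \cite{ahk}. Lifts to the line appear in Kwapisz's study of solenoids and Knaster continua \cite{kwapisz}. The density of $H$ is essentially due to Eberhart, Fugate and Schumann \cite{efs}, and we include a proof. Lemma \ref{lem_unfold} takes the place of Iyer's lemma on tent maps.

Section \ref{sec_crit} states Rosendal's criterion, and Section \ref{sec_knaster} transfers the problem from $K$ to the line. The two lemmas on parallel maps are in Section \ref{sec_conj}. Theorem \ref{thm_intro} is deduced in Section \ref{sec_main}.

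\section{Comeager orbits in Polish group actions}\label{sec_crit}

We need one general fact, which is proved in \cite[Proposition 3.2]{bymt}.

\begin{lem}[Rosendal]\label{lem_rosendal}
A continuous action of a Polish group $G$ on a Polish space $X$ has a comeager orbit provided that:
\begin{enumerate}
\item $G\cdot W_1$ meets $W_2$ for all nonempty open $W_1,W_2\subseteq X$;
\item for every open $V\ni 1_G$, every nonempty open $U\subseteq X$ has a nonempty open subset $U'$ such that $V\cdot W_1$ meets $W_2$ for all nonempty open $W_1,W_2\subseteq U'$.
\end{enumerate}
\end{lem}

\section{The universal Knaster continuum}\label{sec_knaster}

Juxtaposition of maps denotes composition, and $\|\cdot\|$ is the supremum norm. Put $T(x)=\operatorname{dist}(x,2\Z)$ for $x\in\R$. The tent map of degree $p$ on $[0,1]$ is $T_p(t)=T(pt)$. Fix a sequence $p_1,p_2,\dots$ of primes in which every prime occurs infinitely often, and let $N_0=1$ and $N_n=p_1\cdots p_n$. The \emph{universal Knaster continuum} is
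\[
K=\bigl\{(x_n)_{n\ge0}\in[0,1]^{\mathbb N} : x_{n-1}=T_{p_n}(x_n)\text{ for all }n\ge1\bigr\},
\]
with coordinate projections $\pi_n$ and metric $d(x,y)=\sup_n2^{-n}|x_n-y_n|$. We also write $d$ for the supremum metric on the Polish group $\Homeo(K)$.

A continuous open map $v:[0,1]\to[0,1]$ has finitely many intervals of monotonicity, or \emph{laps}, and maps each homeomorphically onto $[0,1]$. Their number is $\deg v$. D\k{e}bski \cite{debski} showed that for every $\Phi\in\Homeo(K)$ there are continuous open maps $v_n:[0,1]\to[0,1]$ with
\begin{equation}\label{eq_debski}
\|v_n\pi_n-\pi_0\Phi\|\to0,
\end{equation}
and that $(\deg v_n)/N_n$ is eventually equal to a constant depending only on $\Phi$. This constant is the \emph{degree} of $\Phi$. Degree is a continuous homomorphism into the discrete group of positive rationals (see also \cite{iyerumf}). Its kernel $\Hk$ is therefore an open subgroup of $\Homeo(K)$, and is itself Polish.

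\subsection{Unfolding onto the line}

Since $T_p(T(x))=T(px)$, the formula $\iota(x)=(T(x/N_n))_{n\ge0}$ defines an even map $\iota:\R\to K$. It is injective on $[0,\infty)$, has dense image, and satisfies
\begin{equation}\label{eq_iota}
|T(x)-T(y)|\le d(\iota(x),\iota(y))\le|x-y|.
\end{equation}
The first lemma is well known.

\begin{lem}\label{lem_lift}
For every $\Phi\in\Homeo(K)$ there is an odd increasing homeomorphism $F$ of $\R$ with $\Phi\iota=\iota F$.
\end{lem}

\begin{proof}
Let $e=\iota(0)$, and let $A\subseteq K$ be an arc containing $e$. As $A\ne K$, some $\pi_n(A)$ omits $1$. Then $\pi_m(A)\subseteq[0,N_n/N_m)$ for all $m\ge n$, so $A\subseteq\iota[0,N_n]$. In particular, $e$ is an endpoint of every arc containing it. No other point $x$ has this property. Indeed, some $x_n$ lies in $(0,1)$, because $T_2(0)=T_2(1)=0$ and $2$ occurs infinitely often, and a small interval around $x_n$ lifts through successive laps to an arc having $x$ as a non-endpoint.

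Hence $\Phi(e)=e$, and both $\Phi$ and $\Phi^{-1}$ map each arc $\iota[0,N_m]$ into some $\iota[0,N_n]$. So $\iota^{-1}\Phi\iota$ is a homeomorphism of $[0,\infty)$. Let $F$ be its odd extension.
\end{proof}

\begin{lem}\label{lem_unfold}
Let $f,g$ be increasing homeomorphisms of $\R$ fixing $0$, and let $0<\delta\le\frac12$. If $\|Tf-Tg\|<\delta$, then $\|f-g\|\le2\delta$.
\end{lem}

\begin{proof}
We have $|T(a)-T(b)|=\min\{T(a+b),T(a-b)\}$ for all $a,b$, since by the symmetries of $T$ it suffices to check this on $[0,1]^2$. Put $S=f+g$ and $D=f-g$. At every point, then, $TS<\delta$ or $TD<\delta$.

Given $x$, use the surjectivity of $S$ to choose $y$ with $|S(y)-S(x)|\le\delta$ and $TS(y)\ge\delta$. Then $TD(y)<\delta$. As $f$ and $g$ both increase, $|D(y)-D(x)|\le|S(y)-S(x)|\le\delta$, so $TD(x)<2\delta$. Thus the continuous function $D$ never takes the values $\pm2\delta$. Since $D(0)=0$, the lemma follows.
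\end{proof}

\subsection{A dense subgroup}

Let $H_n$ be the group of increasing homeomorphisms of $\R$ that commute with the reflection in every point of $N_n\Z$. Its elements fix $N_n\Z$ pointwise, and restriction identifies $H_n$ isometrically with $\Homeo_+[0,N_n]$. These groups increase with $n$, and we put $H=\bigcup_nH_n$.

Let $f\in H_n$. For $m\ge n$, the homeomorphism $f^{(m)}(t)=f(N_mt)/N_m$ of $[0,1]$ satisfies $f^{(m)}\pi_m\iota=\pi_m\iota f$. So the maps $f^{(m)}$ commute with the bonding maps and define a homeomorphism $\hat f$ of $K$ with $\hat f\iota=\iota f$. It has degree one, because $\pi_0\hat f=T_{N_m}f^{(m)}\pi_m$. The map $f\mapsto\hat f$ is a homomorphism, and by \eqref{eq_iota} and Lemma \ref{lem_unfold},
\begin{equation}\label{eq_metrics}
d(\hat f,\hat g)\le\|f-g\|,\qquad\qquad d(\hat f,\hat g)<\delta\le\tfrac12\ \Longrightarrow\ \|f-g\|\le2\delta .
\end{equation}

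\begin{prop}\label{prop_dense}
The maps $\hat f$ with $f\in H$ are dense in $\Hk$.
\end{prop}

\begin{proof}
Let $\Phi\in\Hk$, with $F$ as in Lemma \ref{lem_lift} and $v_n$ as in \eqref{eq_debski}. For large $n$ the map $v_n$ has $N_n$ laps, and $v_n(0)=0$ because $v_n(0)\in\{0,1\}$ and $v_n(0)\to TF(0)=0$. Matching these laps with the laps of $T$ on $[0,N_n]$ gives $f_n\in H_n$ with $v_n\pi_n\iota=Tf_n$ on $[0,N_n]$, and hence on $\R$ by reflection. Since $\pi_0\Phi\iota=TF$, we get $\|Tf_n-TF\|\to0$. By \eqref{eq_iota} and Lemma \ref{lem_unfold}, $d(\hat f_n,\Phi)\le\|f_n-F\|\to0$.
\end{proof}

\section{The conjugacy action of $H$}\label{sec_conj}

For $\epsilon>0$, call $f,g\in H$ \emph{$\epsilon$-parallel} if
\[
|f^k(z)-g^k(z)|\le\epsilon\qquad\text{for all }z\in\epsilon\Z\text{ and all }k\ge0 .
\]
For example, any two elements of $H_n$ are $N_n$-parallel, since both fix $N_n\Z$ pointwise.

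\subsection{Finding parallel maps}

\begin{lem}\label{lem_trap}
Let $f_0\in H_n$, and let $\epsilon$ be the reciprocal of a positive integer. There are $f_1\in H_n$ with $\|f_1-f_0\|\le\epsilon$ and $\delta\in(0,1)$ such that any two elements of $H$ within $\delta$ of $f_1$ are $\epsilon$-parallel.
\end{lem}

\begin{proof}
For $z\in\epsilon\Z$ put $J_z=[z-2\delta,z+2\delta]$, and let $E=\bigcup_zJ_z$. Using the uniform continuity of $f_0$, choose $0<\delta<\epsilon/4$ so small that every $f_0(J_z)$ has length less than $\epsilon$. These intervals are the components of the closed set $f_0(E)$. So each $(z,z+\epsilon)$ contains a nondegenerate closed interval $L_z$ disjoint from $f_0(E)$.

Choose $c\in H_n$ that fixes $\epsilon\Z$ pointwise and maps each $L_z\subseteq[0,N_n]$ onto $[z+\delta,z+\epsilon-\delta]$. Put $f_1=cf_0$, so that $\|f_1-f_0\|\le\epsilon$. Every point of $f_1(E)$ is within $\delta$ of $\epsilon\Z$: this holds in $[0,N_n]$ by construction, and elsewhere by reflection. By connectedness, each $f_1(J_z)$ lies within $\delta$ of a single point $\sigma(z)\in\epsilon\Z$.

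Any $f$ within $\delta$ of $f_1$ therefore maps $J_z$ into $J_{\sigma(z)}$ for every $z$. For two such maps $f,g$ and $k\ge0$, both $f^k(z)$ and $g^k(z)$ lie in $J_{\sigma^k(z)}$, which has length less than $\epsilon$.
\end{proof}

\subsection{Conjugating parallel maps}

\begin{lem}\label{lem_conj}
Let $f,g\in H_n$ be $\epsilon$-parallel and let $\eta>0$. There are $f',h\in H_n$ with
\[
\|f'-f\|<\eta,\qquad\|hf'h^{-1}-g\|<\eta,\qquad\|h-\id\|\le\epsilon .
\]
\end{lem}

\begin{proof}
Write $N=N_n$.

\textbf{Step 1: a semiconjugacy.} We claim that
\begin{equation}\label{eq_order}
g^k(x-\epsilon)\le f^k(x)+\epsilon\qquad\text{for all }x\in\R\text{ and }k\in\Z .
\end{equation}
For $k\ge0$, pick $z\in\epsilon\Z\cap[x-\epsilon,x]$. Then $g^k(x-\epsilon)\le g^k(z)\le f^k(z)+\epsilon\le f^k(x)+\epsilon$. For $k<0$, put $y=f^k(x)+\epsilon$. The case just proved, with $f$ and $g$ exchanged, gives $x=f^{-k}(y-\epsilon)\le g^{-k}(y)+\epsilon$. Thus $g^k(x-\epsilon)\le y$, as claimed.

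For $x\in[0,N]$ define
\[
\theta(x)=\max\Bigl\{0,\ \sup_{k\in\Z}g^k\bigl(f^{-k}(x)-\epsilon\bigr)\Bigr\}.
\]
Since $f$ and $g$ fix $0$ and $N$, this is a nondecreasing map of $[0,N]$ into itself, and shifting $k$ by one shows that $\theta f=g\theta$. The term $k=0$ gives $\theta(x)\ge x-\epsilon$, and \eqref{eq_order} gives $\theta(x)\le x+\epsilon$.

\textbf{Step 2: a conjugacy.} Fill in the jumps of the graph of $\theta$ to obtain
\[
C=\{(x,y)\in[0,N]^2:\theta(x-)\le y\le\theta(x+)\},
\]
where $\theta(0-)=0$ and $\theta(N+)=N$ by convention. By Step 1, $C$ is invariant under $f\times g$, and $|x-y|\le\epsilon$ on $C$.

The intervals $[x+\theta(x-),x+\theta(x+)]$, for $x\in[0,N]$, partition $[0,2N]$. So for each $t\in[0,N]$ exactly one point $(\alpha(t),\beta(t))$ of $C$ has coordinate sum $2t$. The maps $\alpha$ and $\beta$ fix $0$ and $N$ and are nondecreasing. As their sum is $2t$, they are continuous, and $u=\frac12(f\alpha+g\beta)$ belongs to $\Homeo_+[0,N]$. The point $(f\alpha(t),g\beta(t))$ lies on $C$ and has coordinate sum $2u(t)$, so
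\[
\alpha u=f\alpha,\qquad\beta u=g\beta .
\]

For $0<s<1$, the maps $\alpha_s=(1-s)\alpha+s\,\id$ and $\beta_s=(1-s)\beta+s\,\id$ belong to $\Homeo_+[0,N]$. Put $f'=\alpha_su\alpha_s^{-1}$ and $h=\beta_s\alpha_s^{-1}$. With norms taken over $[0,N]$, we have $\|h-\id\|=\|\beta_s-\alpha_s\|\le\epsilon$, and as $s\to0$,
\[
\|f'-f\|=\|\alpha_su-f\alpha_s\|\to0,\qquad\|hf'h^{-1}-g\|=\|\beta_su-g\beta_s\|\to0 .
\]
Take $s$ small and extend $f'$ and $h$ to elements of $H_n$ by reflection.
\end{proof}

\section{The main theorem}\label{sec_main}

Since $\Hk$ is open in $\Homeo(K)$, Theorem \ref{thm_intro} reduces to the following.

\begin{thm}\label{thm_main}
One of the conjugacy classes of $\Hk$ is comeager.
\end{thm}

\begin{proof}
We apply Lemma \ref{lem_rosendal} to $G=\Hk$ acting on itself by conjugation. Let $B_\epsilon=\{\Phi\in G:d(\Phi,\id)\le\epsilon\}$. Lemma \ref{lem_conj} and \eqref{eq_metrics} give:
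\begin{itemize}
\item[($*$)] if $W_1,W_2\subseteq G$ are open, and $f,g\in H$ are $\epsilon$-parallel with $\hat f\in W_1$ and $\hat g\in W_2$, then $B_\epsilon\cdot W_1$ meets $W_2$.
\end{itemize}

For condition (1), let $W_1,W_2$ be nonempty and open. By Proposition \ref{prop_dense} there are $f,g$ in a common $H_n$ with $\hat f\in W_1$ and $\hat g\in W_2$. They are $N_n$-parallel, so ($*$) applies.

For condition (2), let $V$ and $U$ be given, and pick $f_0\in H$ with $\hat f_0\in U$. Let $\epsilon$ be the reciprocal of an integer so large that $B_\epsilon\subseteq V$ and $U$ contains the closed $\epsilon$-ball of $G$ about $\hat f_0$. Take $f_1$ and $\delta$ from Lemma \ref{lem_trap}, and put
\[
U'=\{\Phi\in U:d(\Phi,\hat f_1)<\delta/2\}.
\]
This open set contains $\hat f_1$. Given nonempty open $W_1,W_2\subseteq U'$, pick $f,g\in H$ with $\hat f\in W_1$ and $\hat g\in W_2$. By \eqref{eq_metrics}, both $f$ and $g$ are within $\delta$ of $f_1$, so they are $\epsilon$-parallel. By ($*$), $V\cdot W_1$ meets $W_2$.
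\end{proof}

The same argument, with $H_0\cong\Ho$ in place of both $G$ and $H$, proves Theorem \ref{thm_hjorth}.

\end{document}
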